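# Exact response of the Parisi solution to replications of the phase space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the Sherrington–Kirkpatrick model in a positive field, anywhere below the de Almeida–Thouless line, responds to a hierarchical interaction of small strength $\varepsilon$ among real replicas. No ansatz for the overlaps is made. For arbitrary real geometric parameters, taken in any order, the term linear in $\varepsilon$ is expressed through the Parisi function and the isotonic regression of the parameters. For finite ordered hierarchies the next term is singular. A level in the continuous part of the Parisi function contributes $\varepsilon^{5/3}$, a level on a plateau contributes $\varepsilon^{3/2}$, and we compute the amplitudes. Among all hierarchies with parameters in $(0,1)$, the inter-replica susceptibility is finite if and only if the parameters are ordered and have a square-integrable density confined to the continuous part.

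## I. Introduction

The free energy of the Sherrington–Kirkpatrick (SK) model [1] is given by the replica-symmetry-breaking solution of Parisi [2,3]. Janiš [4] proposed to derive the hierarchy in this solution from a stability requirement. One couples real replicas by an infinitesimal interaction, continues their number to real values, and asks that the response of the overlaps stay finite. With a replica-symmetric ansatz at each replication he recovered the discrete Parisi scheme. He left open whether the solution with infinitely many levels is stable, and whether the hierarchy should be discrete or continuous. An expansion near the critical temperature later supported the continuous version [5].

Weakly coupled replicas have often been studied with the replica method. Franz, Parisi and Virasoro found a square-root response for two of them [6]. Monasson used a noninteger number of clones to select states [7], and the term linear in the coupling was computed for one level of clones within the Parisi ansatz [8,9]. The $h^{10/3}$ singularity in a weak field [10] is the analogue, at the bottom of the hierarchy, of the $5/3$ law derived below. A related fifth-order law for upper deviations of the free energy is studied in Ref. [11].

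On the rigorous side, variational formulas are known for an integer number of coupled replicas [12] and for ordered geometric parameters in $[0,1]$ [13,14]. Lopatto recently proved that the de Almeida–Thouless (AT) line is the exact phase boundary [15], and that below it the Parisi measure is supported on an interval [16,17]. These results describe the equilibrium state. To our knowledge, its response to a general replication has not been determined.

Here we carry out the test of Ref. [4] on the exact free energy. Theorem 1 gives the linear term for all real geometric parameters and shows that Parisi's ordering emerges without being imposed. Theorem 2 gives the singular term of finite hierarchies. Theorem 3 is a necessary and sufficient condition for stability. The proofs rely on the formula of Mourrat and Panchenko [14] and on Lopatto's structure theorem [17], both stated below. The main new step is an expansion of the Parisi functional under narrow perturbations, with errors controlled in a weak norm.

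## II. Replications of the phase space and linear response

### A. Real replicas and analytic continuation

For $\sigma\in\{-1,1\}^N$ and $y\in\mathbb R^N$ let
$$H_N(\sigma)=\frac{\beta}{\sqrt{2N}}\sum_{i,j}J_{ij}\sigma_i\sigma_j,\qquad Z_N(y)=\sum_\sigma e^{H_N(\sigma)+y\cdot\sigma},$$
with independent standard Gaussian $J_{ij}$. The physical field is $y=h\mathbf 1$, and we put $L=\beta^2$. We assume that $h>0$ and that $(\beta,h)$ lies below the AT line, that is, the Parisi measure is not a point mass. By free energy we mean the logarithm of the partition sum per spin.

A hierarchy consists of real geometric parameters $m_1,\dots,m_K$ and weights $\tau_l>0$ with sum one. For $0<\varepsilon\le1$ set $U_{K+1}=\ln Z_N$ and
$$U_l(y)=\frac1{m_l}\ln\mathbb E_z\,e^{m_lU_{l+1}(y+\sqrt{\varepsilon\tau_l}\,z)},\qquad \phi_N(\varepsilon,m)=\frac1N\mathbb E\,U_1(h\mathbf 1)-\frac\varepsilon2 .\tag{1}$$
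Here $z$ is a standard Gaussian vector, and $m_l=0$ means a plain average. Level 1 is the outermost.

Suppose that the $m_l$ are positive integers, each divisible by the next. Integrating out the Gaussian vectors gives
$$\phi_N=\frac1{m_1N}\mathbb E\ln\sum_{\sigma^1,\dots,\sigma^{m_1}}\exp\Big\{\sum_a\big[H_N(\sigma^a)+h\mathbf 1\cdot\sigma^a\big]+\sum_{a<b}\mu^{ab}\sigma^a\cdot\sigma^b\Big\}.$$
The replicas form nested blocks of sizes $m_l$, and $\mu^{ab}$ is the sum of $\varepsilon\tau_l$ over the levels at which $a$ and $b$ share a block. Thus (1) continues the free energy of attractively coupled real replicas to real block sizes, already at finite $N$.

We encode the hierarchy by the *profile* $m(s)$, $s\in[0,1]$, which takes the values $m_l$ on consecutive intervals of lengths $\tau_l$. Then (1) solves
$$\partial_sU+\frac\varepsilon2\big(\nabla^2U+m(s)|\nabla U|^2\big)=0,\qquad U(1,\cdot)=\ln Z_N .\tag{2}$$
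Let $dX=\varepsilon m\nabla U\,ds+\sqrt\varepsilon\,dB$ with $X_0=h\mathbf 1$, where $B$ is a Brownian motion. Define $\Gamma_N^m(s)=N^{-1}\mathbb E|\nabla U(s,X_s)|^2$.

**Lemma 1.** *For step profiles $m$ and $k$, the function $\Gamma_N^m$ is nondecreasing with values in $[0,1]$. The map $\theta\mapsto\phi_N(\varepsilon,m+\theta k)$ is convex, with derivative $\frac\varepsilon2\int_0^1k\,\Gamma_N^{m+\theta k}\,ds$.*

*Proof.* Differentiating (2) in $y$ shows that $\nabla U(s,X_s)$ is a martingale. It ends at the magnetization in the field $X_1$, which gives the first claim. Differentiating (2) in $\theta$ gives the derivative.

For convexity we follow the control arguments of Refs. [18,19]. Let $f(y,\theta)$ be the result of the inner steps, assumed jointly convex, and let $\mu$ be affine in $\theta$. The Boué–Dupuis formula [20] writes $\mu^{-1}\ln\mathbb E\,e^{\mu f(y+B_t,\theta)}$ as
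$$\sup_v\mathbb E\Big[f\big(y+B_t+\mu\textstyle\int v,\theta\big)-\frac\mu2\int|v|^2\Big]\quad\text{for }\mu>0,$$
$$\inf_v\mathbb E\Big[f\big(y+B_t+\textstyle\int v,\theta\big)+\frac1{2|\mu|}\int|v|^2\Big]\quad\text{for }\mu<0,$$
with $v$ adapted. The first expression is a supremum of convex functions of $(y,\theta)$. The second is a partial infimum of a function jointly convex in $(y,\theta,v)$. The result is smooth across $\mu=0$, and the case $\mu\equiv0$ is trivial. Each step therefore preserves joint convexity. ∎

In particular $\phi_N$ is $\varepsilon/2$-Lipschitz in $m\in L^1$. This defines it for all bounded measurable profiles.

### B. The Parisi solution and the averaged free energy

We measure overlaps by the variance $T=Lq$ of the cavity field, and put $S=L+1$. For a distribution function $\zeta$ on $[0,S]$, let $u=u_\zeta$ and the scalar diffusion $X$ solve
$$u_T+\tfrac12(u_{yy}+\zeta u_y^2)=0,\quad u(S,y)=\ln2\cosh y,\qquad dX=\zeta u_y\,dT+dB,\quad X_0=h .$$
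With all derivatives evaluated at $(T,X_T)$, set
$$Q_\zeta=\mathbb E u_y^2,\qquad D_\zeta=\mathbb E u_{yy}^2,\qquad \Delta_\zeta=Q_\zeta-T/L .$$
The Parisi functional is
$$P(\zeta)=\frac L4+\psi(\zeta)+\frac1{2L}\int_0^ST(1-\zeta)\,dT,\qquad\psi(\zeta)=u_\zeta(0,h)-\frac S2 .$$

We use the following standard facts [17,21,22]. All spatial derivatives of $u$ are bounded uniformly in $\zeta$, with $|u_y|\le1$ and $0<u_{yy}\le1$, and Itô's formula applies to them. The gradient of $P$ is $\Delta_\zeta/2$. Moreover
$$Q_\zeta'=D_\zeta,\qquad D_\zeta'=\mathbb E u_{yyy}^2-2\zeta\,\mathbb E u_{yy}^3 .\tag{3}$$
The minimizer $\zeta_0$ of $P$ is unique [18], and $\phi_0=P(\zeta_0)$ is the limiting free energy at $\varepsilon=0$. A subscript $0$ refers to $\zeta_0$. We write $a(T)=\mathbb E u_{yy}^3>0$ and $b(T)=\mathbb E u_{yyy}^2$ for $\zeta=\zeta_0$. Both functions are Lipschitz.

We need two results of Lopatto (Ref. [17], Theorems 1.1 and 2.3).

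* **(L1)** The support of $d\zeta_0$ is an interval $[T_-,T_+]=[Lq_-,Lq_+]$ with $0<q_-<q_+<1$. The function $\zeta_0$ jumps from $0$ to $x_->0$ at $T_-$, and from $x_+<1$ to $1$ at $T_+$. In between it is smooth with positive derivative, up to both endpoints.
* **(L2)** For any horizon and any distribution function $\zeta$, at an interior point of an interval on which $\zeta$ is constant, the conditions $Q_\zeta\le TD_\zeta$ and $D_\zeta'=0$ imply $D_\zeta''>0$.

The Parisi function $q(x)$ is the inverse of $q\mapsto\zeta_0(Lq)$ on $(x_-,x_+)$. We continue it by the plateaus $q_-$ and $q_+$ to all real $x$, and define
$$W(\nu)=\int_1^\nu q(x)\,dx .$$
On the support, stationarity gives $\Delta_0=0$. Hence $D_0=1/L$ there, and $b(T_\pm)=2x_\pm a(T_\pm)$ by (3).

**Lemma 2.** *The function $\Delta_0$ is nonincreasing on $[0,S]$ and negative on $(T_+,S]$.*

*Proof.* Below $T_-$ we have $D_0'=b\ge0$, so $D_0\le1/L$. Above $T_+$, extend $\zeta_0=1$ to all times and put $n=Q_0-TD_0$. Then $n(T_+)=0$ and $n'=-TD_0'$. Since $D_0'(T_++)=-2a(T_+)(1-x_+)<0$, the function $n$ is positive just above $T_+$.

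In this range $u_y=\tanh y$, and $X$ is a Brownian motion tilted by $\cosh$. Thus $1-Q_0$ and $D_0$ are at most $e^{-(T-T_+)/2}$, and $n\to1$ as $T\to\infty$. At a negative minimum of $n$ we would have $D_0'=0$ and $D_0''\le0$, contradicting (L2). So $n\ge0$. Because $(Q_0/T)'=-n/T^2$, we get $D_0\le Q_0/T<1/L$ for $T>T_+$. ∎

**Lemma 3.** *Uniformly in $s$ and in step profiles with a fixed bound on $|m|$,*
$$q_--o(1)\le\Gamma_N^m(s)\le q_++o(1).$$
*Here and below $o(1)$ refers to $N\to\infty$ followed by $\varepsilon\to0$.*

*Proof.* Let $G$ be the Gibbs measure in the field $h\mathbf 1$, let $R=\sigma\cdot\sigma'/N$, and let $A=\{R\notin[q_--\delta,q_++\delta]\}$. We first show that
$$\mathbb E\,G^{\otimes2}(A)\le Ce^{-N/C},\qquad C=C(\delta).\tag{4}$$
The lower tail is Theorem 7 of Ref. [22].

For the upper tail, apply the Guerra–Talagrand bound (Ref. [22], Theorem 6) to pairs with $R=r>q_+$. Take the two cavity fields identical up to overlap $r$ and independent afterwards. Take the distribution function $\zeta_0/2$ below $r$ and $1$ above it. The constrained free energy is then at most $2\phi_0+2w(0,h)-\lambda r$ for every $\lambda$, where
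$$w_T+\tfrac12w_{yy}+\zeta_0\big(u_yw_y+\tfrac12w_y^2\big)=0,\qquad w(Lr,y)=\tfrac12\ln(\cosh\lambda+\tanh^2\!y\,\sinh\lambda).$$
As $\zeta_0\le1$, the process $e^{w(T,X_T)}$ is a submartingale. Therefore
$$2w(0,h)\le\ln\big(\cosh\lambda+Q_0(Lr)\sinh\lambda\big)\le\lambda Q_0(Lr)+\lambda^2/2 .$$
The best $\lambda$ gives the bound $2\phi_0-\Delta_0(Lr)^2/2$. Lemma 2, Gaussian concentration and a sum over the possible values of $r$ prove (4).

Now continue the $N$-dimensional diffusion after time $s$ in two independent ways, and sample $\sigma,\sigma'$ in the final fields $X_1,X_1'$. Then $\Gamma_N^m(s)=\mathbb ER$. Given these fields, the density of the pair with respect to $G^{\otimes2}$ is at most
$$\exp\big(2\|X_1-h\mathbf 1\|_1+2\|X_1'-h\mathbf 1\|_1\big).$$
Also $\mathbb E\|X_1-h\mathbf 1\|_1\le N(\sqrt\varepsilon+\varepsilon\|m\|_\infty)$. By (4) and Markov's inequality, the event $A$ has probability $o(1)$. Since $\delta$ is arbitrary, the lemma follows. ∎

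Consider next a nondecreasing profile with values in $[0,1]$. Let $\tau$ be the law of $m(s)$ for uniform $s$, and let $t(x)=\tau([0,x])$. Mourrat and Panchenko [14], proving a conjecture of Ref. [13], showed that $\phi_N(\varepsilon,m)$ converges to
$$\phi(\varepsilon,m)=\frac L4+\inf_\zeta\Big\{\psi(\zeta)+\frac1{4L}\int_0^1\big(T_\zeta(x)-\varepsilon t(x)\big)_+^2\,dx\Big\}.$$
Here $\zeta$ ranges over distribution functions on $[0,\infty)$, and $T_\zeta$ is the quantile function. The functional $\psi$ does not depend on the horizon. It decreases with $T_\zeta$ and is $\frac12$-Lipschitz in $L^1$.

Replacing $T_\zeta$ by $\max(T_\zeta,\varepsilon t)$ does not increase the expression in braces. Truncating $T_\zeta$ at $S$ raises $\psi$ by at most $\frac12\int(T_\zeta-S)_+$ and lowers the quadratic term by at least as much. We may therefore restrict to $[0,S]$ and drop the positive part. Put
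$$\kappa=\varepsilon/L,\qquad V(x)=\int_0^xt=\int(x-x')_+\,\tau(dx').$$
Expanding the square gives
$$\phi(\varepsilon,m)=\phi_0+\frac\varepsilon2\int_0^1W(m(s))\,ds-\Omega_m(\varepsilon)+\frac{\varepsilon^2}{4L}\int_0^1t^2dx,\tag{5}$$
where $\Omega_m=-\min_\zeta\mathcal E(\zeta)\ge0$ and
$$\mathcal E(\zeta)=P(\zeta)-P(\zeta_0)+\frac\kappa2\int_0^S\big[V(\zeta)-V(\zeta_0)\big]dT .\tag{6}$$
By compactness and the uniqueness of $\zeta_0$, the minimizers of $\mathcal E$ tend to $\zeta_0$ in $L^1$ as $\varepsilon\to0$. Since $V$ is 1-Lipschitz, $\Omega_m(\varepsilon)=o(\varepsilon)$.

### C. Ordering of the geometric parameters

For a bounded profile $m$, let $\Pi(s)=\int_0^sm$ and let $\bar\Pi$ be the greatest convex minorant of $\Pi$. The slope $\bar m=\bar\Pi'$ is the *isotonic regression* of $m$, that is, its $L^2$ projection on the nondecreasing functions. It replaces $m$ by its mean on each interval where $\Pi>\bar\Pi$, and equals $m$ almost everywhere else.

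**Theorem 1.** *For every bounded real profile, $\phi_N(\varepsilon,m)\le\phi_N(\varepsilon,\bar m)$. The remainder*
$$r_m(\varepsilon)=\limsup_{N\to\infty}\Big|\phi_N(\varepsilon,m)-\phi_0-\frac\varepsilon2\int_0^1W(\bar m(s))\,ds\Big|$$
*satisfies $r_m(\varepsilon)=o(\varepsilon)$.*

*Proof.* By Lemma 1 and the continuity of the projection, it suffices to treat step profiles. Along the segment from $\bar m$ to $m$, the derivative of $\phi_N$ is
$$\frac\varepsilon2\int(m-\bar m)\,\Gamma_N\,ds=-\frac\varepsilon2\int(\Pi-\bar\Pi)\,d\Gamma_N\le0 .$$
This proves the inequality.

Let $\hat m$ be $\bar m$ clipped to $[0,1]$, so that (5) applies to $\hat m$. Integrate the derivative from $\hat m$ to $\bar m$ and use Lemma 3. As $W$ has slope $q_-$ below $0$ and slope $q_+$ above $1$, we obtain
$$\phi_N(\varepsilon,\bar m)\le\phi_0+\frac\varepsilon2\Big[\int W(\bar m)\,ds+o(1)\Big].$$

For the lower bound we show that $\Gamma_N^{\hat m}(s)=q(\hat m(s))+o(1)$ inside each maximal interval $(s_1,s_2)$ on which $\hat m$ has a constant value $\nu$. Suppose $\nu>0$. For small $\eta>0$, the profile $m'=\hat m-\eta1_{(s_1,s)}$ is ordered and takes values in $[0,1]$. Convexity, the monotonicity of $\Gamma_N$ and (5) give
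$$\Gamma_N^{\hat m}(s)\ge\frac{2\,[\phi_N(\varepsilon,\hat m)-\phi_N(\varepsilon,m')]}{\varepsilon\eta(s-s_1)}=\frac{W(\nu)-W(\nu-\eta)}\eta+o(1).$$
Letting $\eta\to0$ bounds $\Gamma_N^{\hat m}(s)$ from below by $q(\nu)$. If $\nu<1$, the profile $\hat m+\eta1_{(s,s_2)}$ gives the matching upper bound. Lemma 3 supplies the missing bound for $\nu=0$ and for $\nu=1$.

The tangent inequality at $\hat m$ now reads
$$\phi_N(\varepsilon,m)\ge\phi_0+\frac\varepsilon2\Big[\int\big\{W(\hat m)+(m-\hat m)\,q(\bar m)\big\}ds+o(1)\Big].$$
The profiles $m$ and $\bar m$ have the same mean on each maximal interval where $\bar m$ is constant. We may thus replace $m$ by $\bar m$ in the integral, which then equals $\int W(\bar m)\,ds$. ∎

## III. Hierarchical response beyond linear order

### A. Expansion of the Parisi functional

The correction $\Omega_m$ comes from changes of $\zeta_0$ on narrow intervals. Two estimates control such changes. The constants $c,C>0$ in them depend only on $\beta$ and $h$.

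**Lemma 4.** *Let $\zeta$ and $\tilde\zeta$ be distribution functions, $f=\tilde\zeta-\zeta$ and $g(T)=\int_T^Sf$. Then*
$$P(\tilde\zeta)\ge P(\zeta)+\frac12\int\Delta_\zeta f\,dT+c\big(g(0)^2+\|g\|_2^2\big).$$

*Proof.* This is a quantitative form of the convexity argument of Ref. [18]. Let $X$ be the diffusion for $\zeta$, let $M_T=u_y(T,X_T)$, and put $Y=\int_0^SfM\,dT$. Itô's formula for $u_{\tilde\zeta}$ along the path $h+B_T+\int_0^T\tilde\zeta M$ gives
$$u_{\tilde\zeta}(0,h)\ge\mathbb E\Big[\ln2\cosh(X_S+Y)-\frac12\int\tilde\zeta M^2dT\Big],$$
with equality if $\tilde\zeta=\zeta$. We have $|Y|\le S$, $M_S=\tanh X_S$ and $\mathbb EM_SY=\int fQ_\zeta$. Taylor's formula yields
$$u_{\tilde\zeta}(0,h)\ge u_\zeta(0,h)+\frac12\int fQ_\zeta\,dT+\frac{e^{-2S}}2\,\mathbb E\frac{Y^2}{\cosh^2X_S}.$$

Integration by parts gives $Y=g(0)M_0+\int g\,u_{yy}\,dB$. The process $u_{yy}(T,X_T)$ is a supermartingale ending at $\cosh^{-2}X_S$, and the drift of $X$ is bounded. Hence $D_\zeta\ge c$ and $M_0=\int_0^hu_{yy}(0,y)\,dy\ge c$.

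With $\gamma=g(0)^2+\|g\|_2^2$, it follows that $\mathbb EY^2\ge c\gamma$. The Burkholder inequality gives $\mathbb EY^4\le C\gamma^2$. Finally, Hölder's inequality
$$\mathbb EY^2\le\Big(\mathbb E\frac{Y^2}{\cosh^2X_S}\Big)^{1/2}(\mathbb EY^4)^{1/4}(\mathbb E\cosh^4X_S)^{1/4}$$
shows that $\mathbb E[Y^2/\cosh^2X_S]\ge c\gamma$. ∎

**Lemma 5.** *Let $\zeta=\zeta_0+f$ be a distribution function and $F(T)=\int_0^Tf$. Assume $F(S)=0$, and put $\eta=\|F\|_1$. Then, uniformly in $T$,*
$$Q_\zeta(0)=Q_0(0)+O(\eta),\qquad D_\zeta=D_0-2aF+O(\eta+F^2),\tag{7}$$
$$P(\zeta)-P(\zeta_0)=\frac12\int\big(\Delta_0f+aF^2\big)\,dT+O\Big(\eta^2+\int|F|^3dT\Big).\tag{8}$$

*Proof.* Write $u=u_{\zeta_0}$, $\tilde u=u_\zeta$ and $\mathcal L=\partial_T+\frac12\partial_y^2+\frac12\zeta(\tilde u_y+u_y)\partial_y$. Subtracting the two equations gives $\mathcal L(\tilde u-u)=-\frac12fu_y^2$. Therefore $w=\tilde u-u+\frac12Fu_y^2$ satisfies
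$$\mathcal Lw=\tfrac12F\,\mathcal L(u_y^2),\qquad w(S,\cdot)=0 .$$
The function $\mathcal L(u_y^2)$, the drift in $\mathcal L$, and their spatial derivatives are uniformly bounded. Differentiating the equation and using the maximum principle and Gronwall's inequality, we find that $w$ and its first three spatial derivatives are $O(\eta)$. This proves the first claim in (7), because $F(0)=0$. It also gives
$$\tilde u_{yy}^2=u_{yy}^2-2F\,(u_{yy}^3+u_yu_{yy}u_{yyy})+O(\eta+F^2).\tag{9}$$

It remains to compare the diffusions $X$ and $\tilde X$ belonging to $\zeta_0$ and $\zeta$. Fix $T_0$, and let $p$ solve
$$p_T+\tfrac12p_{yy}+\zeta\tilde u_yp_y=0,\qquad p(T_0,\cdot)=\tilde u_{yy}(T_0,\cdot)^2 .$$
Its spatial derivatives are uniformly bounded. By Itô's formula,
$$\mathbb Ep(T_0,\tilde X_{T_0})-\mathbb Ep(T_0,X_{T_0})=\int_0^{T_0}\mathbb E\big[(\zeta\tilde u_y-\zeta_0u_y)\,p_y\big](T,X_T)\,dT .$$
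Here $\zeta\tilde u_y-\zeta_0u_y=fu_y+O(|F|+\eta)$. The function $T\mapsto\mathbb E[u_yp_y](T,X_T)$ is uniformly Lipschitz. After an integration by parts, the right side equals
$$2F\,\mathbb E[u_yu_{yy}u_{yyy}]+O(\eta+F^2),$$
evaluated at $T_0$. Adding the expectation of (9) cancels the mixed term and proves (7).

To obtain (8), integrate the gradient of $P$ along $\zeta_\theta=\zeta_0+\theta f$. Use $\int(\Delta_{\zeta_\theta}-\Delta_0)f=-\int(D_{\zeta_\theta}-D_0)F$ and insert (7). ∎

### B. Singular response of a finite hierarchy

For $0<\nu<1$ put $T_\nu=Lq(\nu)$ and $a_\nu=a(T_\nu)$, and define
$$\omega(\nu,\varepsilon)=\begin{cases}\dfrac{\nu\sqrt{x_--\nu}}{3\beta^3x_-\sqrt{a_\nu}}\;\varepsilon^{3/2},&0<\nu<x_-,\\[3mm]\dfrac3{20\beta^4}\Big(\dfrac9{16\,a_\nu^2\,q'(\nu)}\Big)^{1/3}\varepsilon^{5/3},&x_-<\nu<x_+,\\[3mm]\dfrac{(1-\nu)\sqrt{\nu-x_+}}{3\beta^3(1-x_+)\sqrt{a_\nu}}\;\varepsilon^{3/2},&x_+<\nu<1 .\end{cases}\tag{10}$$
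At $\nu=x_\pm$ we take $2^{2/3}$ times the middle expression, with the derivative $q'$ taken from inside.

**Theorem 2.** *Let $0<m_1<\dots<m_K<1$, with at most one $m_l$ in $(0,x_-]$ and at most one in $[x_+,1)$. Then*
$$\phi(\varepsilon,m)=\phi_0+\frac\varepsilon2\sum_{l=1}^K\tau_lW(m_l)-\sum_{l=1}^K\omega(m_l,\varepsilon\tau_l)+O(\varepsilon^2).$$

*Proof.* We construct a trial order parameter, show that it minimizes (6) up to $O(\kappa^2)$, and evaluate it.

*Trial function.* Fix $\nu\in(0,1)$. For each small $F_*>0$ there is a unique window $I=[\alpha,\gamma]$ around $T_\nu$ with
$$\int_\alpha^{T_\nu}(\nu-\zeta_0)\,dT=\int_{T_\nu}^\gamma(\zeta_0-\nu)\,dT=F_* .$$
Replacing $\zeta_0$ by $\nu$ on $I$ preserves monotonicity. The corresponding function $F$ of Lemma 5 is nonnegative, vanishes outside $I$, and has maximum $F_*$.

For each level $\nu=m_l$ we choose $F_*$, by continuity, so that the window $I_l=[\alpha_l,\gamma_l]$ satisfies
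$$\Delta_0(\alpha_l)-\Delta_0(\gamma_l)+2\int_{I_l}aF\,dT=\kappa\tau_l .\tag{11}$$
For small $\kappa$ the windows are disjoint, and the intervals between them lie in $[T_-,T_+]$. Let $\zeta_1$ be obtained by making all the replacements. By (11) and Lemma 2, $\eta=O(\kappa)$. The function $F$ is 1-Lipschitz, so $\|F\|_\infty^2\le\eta$. Consequently $\int F^3$ and $\int F^4$ are $O(\kappa^2)$.

*Near optimality.* Define
$$\tilde\Delta(T)=\Delta_0(T)-\Delta_0(\alpha_1)-2\int_0^TaF .$$
This function is nonincreasing. It vanishes at $\alpha_1$, drops by $\kappa\tau_l$ across $I_l$, and is constant on the parts of $[T_-,T_+]$ outside the windows. The slope of $V$ starts at zero and jumps by $\tau_l$ at $m_l$. It follows that, for almost every $T$,
$$\zeta_1(T)\ \text{ minimizes }\ x\mapsto\tilde\Delta(T)\,x+\kappa V(x)\ \text{ on }[0,1].\tag{12}$$
Indeed, where $0<\zeta_1<1$, the number $-\tilde\Delta/\kappa$ is a subgradient of $V$ at $\zeta_1$. Where $\zeta_1=0$ we have $\tilde\Delta\ge0$, and where $\zeta_1=1$ we have $\tilde\Delta\le-\kappa$.

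Put $e=\Delta_{\zeta_1}-\tilde\Delta$. By (11), $0\le\Delta_0(\alpha_1)\le\kappa$. Then (7) gives $e(0)=O(\kappa)$ and $\|e'\|_2^2=O(\kappa^2)$. For any $\zeta$, let $g(T)=\int_T^S(\zeta-\zeta_1)$. Lemma 4 and (12) yield
$$\mathcal E(\zeta)-\mathcal E(\zeta_1)\ge\frac12\Big[e(0)g(0)+\int e'g\,dT\Big]+c\big(g(0)^2+\|g\|_2^2\big)\ge-C\kappa^2 .$$
Thus $\Omega_m=-\mathcal E(\zeta_1)+O(\kappa^2)$.

*Evaluation.* On $I_l$, both $\zeta_0$ and $\zeta_1$ stay on one side of every other level $m_j$, and they have the same integral. Only the kink of $V$ at $m_l$ contributes there. By (8), $\mathcal E(\zeta_1)=\sum_l\mathcal E_l+O(\kappa^2)$, where
$$\mathcal E_l=\frac12\int_{I_l}\big(\Delta_0f+aF^2\big)\,dT-\frac{\kappa\tau_l}2F_* .$$
Below we write $\nu=m_l$, $k=\kappa\tau_l$ and $a=a_\nu$.

(i) Let $x_-<\nu<x_+$. Put $\rho=\zeta_0'(T_\nu)=1/(Lq'(\nu))$ and $F_*=\rho\delta^2/2$. On the window, $\Delta_0=0$ and
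$$F=\tfrac\rho2\big[\delta^2-(T-T_\nu)^2\big]+O(\delta^3).$$
Equation (11) reads $k=\frac43a\rho\delta^3+O(\delta^4)$. Hence
$$\mathcal E_l=\frac2{15}a\rho^2\delta^5-\frac14k\rho\delta^2+O(\delta^6)=-\frac3{20}\,k\rho\Big(\frac{3k}{4a\rho}\Big)^{2/3}+O(k^2).$$

(ii) Let $\nu=x_\pm$. Only one half of the parabola is present, and the other side of the window has length $O(\delta^2)$. Now $k=\frac23a\rho\delta^3+O(\delta^4)$ and
$$\mathcal E_l=\frac1{15}a\rho^2\delta^5-\frac14k\rho\delta^2+O(\delta^6).$$
To the stated accuracy this is $2^{2/3}$ times the value in (i).

(iii) Let $x_+<\nu<1$, and put $A=\nu-x_+$ and $B=1-\nu$. Up to relative errors $O(F_*)$, the graph of $F$ is a triangle extending $F_*/A$ to the left of $T_+$ and $F_*/B$ to the right. By (3), to the right of $T_+$ we have
$$\Delta_0=-a(A+B)(T-T_+)^2+O(|T-T_+|^3).$$
Therefore
$$k=aF_*^2(A+B)\Big(\frac1{B^2}+\frac1{AB}\Big)+O(F_*^3),$$
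$$\mathcal E_l=\frac{aF_*^3(A+B)}6\Big(\frac1{B^2}+\frac1{AB}\Big)-\frac{kF_*}2+O(F_*^4).$$
This gives
$$\mathcal E_l=-\frac{kF_*}3+O(k^2)=-\frac{B\sqrt A}{3(A+B)\sqrt a}\,k^{3/2}+O(k^2).$$

(iv) Let $0<\nu<x_-$. To the left of $T_-$ we have $\Delta_0=ax_-(T-T_-)^2+O(|T-T_-|^3)$. The calculation is the mirror image of (iii), with $A=x_--\nu$ and $B=\nu$.

In each case $\mathcal E_l=-\omega(m_l,\varepsilon\tau_l)+O(\varepsilon^2)$. Substitution in (5) completes the proof. ∎

### C. Stability conditions

The first derivative of the free energy in $\varepsilon$ is a combination of overlaps between replicas. A finite response of these overlaps, the requirement of Ref. [4], corresponds to a remainder of second order. We therefore call a profile *stable* if $r_m(\varepsilon)=O(\varepsilon^2)$.

**Theorem 3.** *A measurable profile with values in $(0,1)$ is stable if and only if both of the following hold:*

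1. *it is nondecreasing, up to a null set;*
2. *its law $\tau$ has a square-integrable density that vanishes outside $[x_-,x_+]$.*

*For every other profile with values in $(0,1)$, $r_m(\varepsilon)/\varepsilon^2\to\infty$. If such a profile is not ordered, or has finitely many levels, then $r_m(\varepsilon)\ge c\,\varepsilon^{5/3}$ for small $\varepsilon$, with $c=c(m,\beta,h)>0$.*

*Proof.* Suppose that both conditions hold. By (L1), the function $\vartheta=t\circ\zeta_0$ belongs to the Sobolev space $H^1[0,S]$, and $\vartheta(0)=0$. Let $f=\zeta-\zeta_0$ and $g(T)=\int_T^Sf$. Convexity gives $V(\zeta)-V(\zeta_0)\ge\vartheta f$, and Lemma 2 gives $\Delta_0f\ge0$. By Lemma 4,
$$\mathcal E(\zeta)\ge c\|g\|_2^2+\frac\kappa2\int\vartheta'g\,dT\ge-C\kappa^2\|\vartheta'\|_2^2 .$$
Equation (5) shows that the profile is stable.

For the converse, first let $m$ be ordered, and suppose that $\liminf_{\varepsilon\to0}\Omega_m/\varepsilon^2<\infty$. We derive condition 2 in three steps. The first two use a single window from the preceding proof. By Jensen's inequality, replacing $\zeta_0$ by its mean on a window does not increase $\int(\zeta-x')_+\,dT$ for any $x'$. We may thus discard any part of $\tau$ when bounding $\mathcal E$ from above.

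*Atoms.* If $\tau$ has an atom at $\nu$, the window at level $\nu$ gives
$$\Omega_m\ge\omega\big(\nu,\varepsilon\tau(\{\nu\})\big)-O(\varepsilon^2)\ge c\,\varepsilon^{5/3}.\tag{13}$$
So $\tau$ has no atoms.

*Plateaus.* If $\tau((x_+,1))>0$, choose $x_+<x_1<\nu<1$ with $\tau([x_1,\nu])>0$. Take the window $I$ at level $\nu$ with height $F_*$. For $x'\in[x_1,\nu]$,
$$\int_I\big[(\zeta_0-x')_+-(\nu-x')\big]dT=\int_I(x'-\zeta_0)_+\,dT\ge cF_* .$$
By (8), $\mathcal E\le CF_*^3-c\kappa F_*$. Taking $F_*$ to be a small multiple of $\sqrt\kappa$ gives $\Omega_m\ge c\,\varepsilon^{3/2}$, a contradiction. The interval $(0,x_-)$ is excluded in the same way.

*Continuous part.* Let $\chi$ be smooth and compactly supported in $(T_-,T_+)$. By (L1), $\zeta_0+\kappa\chi'$ is a distribution function for small $\kappa$. Equation (8) and dominated convergence give
$$\liminf_{\varepsilon\to0}\frac{\Omega_m}{\kappa^2}\ge-\frac12\int\vartheta\chi'\,dT-C\|\chi\|_2^2 ,$$
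with $C$ independent of $\chi$. Rescaling $\chi$ shows that $|\int\vartheta\chi'|\le C'\|\chi\|_2$. Hence $\vartheta\in H^1(T_-,T_+)$. Since $\zeta_0$ is a diffeomorphism on this interval, $\tau$ has a square-integrable density. This proves condition 2.

Finally, let $m$ be unordered. Then $\Pi>\bar\Pi$ on some interval, where $\bar m$ is constant. The law of $\bar m$ therefore has an atom in $(0,1)$. The inequality in Theorem 1, together with (5) and (13), gives
$$r_m(\varepsilon)\ge\Omega_{\bar m}(\varepsilon)-O(\varepsilon^2)\ge c\,\varepsilon^{5/3}.\qquad∎$$

*Zero field.* Part of the analysis extends to $h=0$, $\beta>1$. In this case $q_-=x_-=0$, and the measure has a smooth density below its atom at $q_+$ [16]. The bound $D_0\le1/L$ follows from Lemma 2 by letting $h\to0$, since the unique minimizer depends continuously on $h$. Together with $D_0'(T_++)<0$, it gives the conclusion of Lemma 2. The lower bound in Lemma 3 is trivial. Lemma 4 loses the term $g(0)^2$, but this term is not needed, because $e(0)=0$ by symmetry.

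Theorem 1 therefore holds at $h=0$. So does Theorem 2, for levels in $(0,x_+)$ at which the density is positive and at most one level in $(x_+,1)$.

### D. Physical interpretation

For a single level with $\nu$ clones, the term linear in $\varepsilon$ is $\varepsilon W(\nu)/2$. The exact free energy is thus independent of $\nu$ at $\varepsilon=0$, and the dependence on the number of replicas first appears at linear order. The $\nu$-derivative of the linear coefficient is $q(\nu)/2$.

With several levels, the system cannot distinguish levels that are in the wrong order. The reason is that the overlap $\Gamma_N(s)$ can only increase along the hierarchy. Such levels act, to first order, as one level at their weighted mean. For integer block sizes the parameters decrease inwards, so all levels merge and only $q_+$ is seen.

The singular terms reflect marginality. In the trial function, a level at $\nu\in(x_-,x_+)$ opens a gap of width proportional to $\varepsilon^{1/3}$ in the overlap distribution. For one level, $\partial_\varepsilon\phi_N=-\frac12(1-\nu)\Gamma_N(1)$, and $\Gamma_N(1)$ is the mean overlap of two clones. By Theorem 2, its average over coupling strengths in $[0,\varepsilon]$ tends, as $N\to\infty$, to
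$$\frac1{1-\nu}\Big[\int_\nu^1q(x)\,dx+\frac{2\,\omega(\nu,\varepsilon)}\varepsilon\Big]+O(\varepsilon).$$
The corresponding susceptibility diverges as $\varepsilon^{-1/3}$ in the continuous part and as $\varepsilon^{-1/2}$ on the plateaus. If the coupling is divided equally among $K$ levels in the continuous part, the amplitude of the singular term is of order $K^{-2/3}$. It is positive for every finite $K$.

## IV. Conclusions

We have evaluated the real-replica stability test on the exact free energy of the SK model, at every point below the AT line with $h>0$. The linear term is known for all real geometric parameters and depends only on their isotonic regression. The next term is given by (10) for the finite hierarchies of Theorem 2.

For parameters in $(0,1)$, stability alone forces the hierarchy to be ordered, continuous, and confined to the range $[x_-,x_+]$ of the continuous part of the Parisi function. A square-integrable density on that range is also sufficient. No finite number of replications gives a finite susceptibility. In terms of the test proposed in Ref. [4], this decides between the discrete and the continuous hierarchy in favor of the latter, without an expansion around the critical point.

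We have not determined the exact singular term for unordered profiles or for parameters outside $(0,1)$. Continuing the last line of (10) to $\nu=2$ gives a square-root shift of the overlap, as found in Ref. [6], but our proof does not cover that continuation.
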